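\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\e}{\mathbf e}
\newcommand{\wh}{\widehat}
\newcommand{\srank}{\mathrm{srank}}

\begin{document}

\title[Cranks for all Ramanujan-type congruences]{On Cranks for All Ramanujan-Type\\ Congruences of the Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garvan, Kim and Stanton proved Ramanujan's partition congruences mod $5$, $7$ and $11$ by means of affine maps on the lattice of $t$-cores. Their cranks, which split the partitions into equal classes, are read off from residues of the lattice coordinates. Berkovich and Garvan treated the Andrews-Stanley refinement mod $5$ in a similar way.

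We show that every congruence
\[
p(An+\delta)\equiv0\pmod M\qquad(n\ge0)
\]
has such a crank, and a bijective proof that uses only finitely many affine maps. This covers all powers of $5$, $7$ and $11$, and the congruences of Atkin, Ono and Ahlgren for all moduli prime to $6$. The same holds for every refinement of a congruence by the Stanley rank mod $4$. These are existence theorems. They rest on a general result that turns congruences for theta series into dissections of lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $p(n)$ for the number of partitions of $n$. The congruences
\begin{align}
p(5n+4)&\equiv0\pmod5,\label{eq:ram5}\\
p(7n+5)&\equiv0\pmod7,\label{eq:ram7}\\
p(11n+6)&\equiv0\pmod{11}\label{eq:ram11}
\end{align}
are due to Ramanujan. Dyson \cite{Dy} proposed to explain each of them by a statistic that splits the partitions in question into classes of equal size. Atkin and Swinnerton-Dyer \cite{ASD} showed that his rank does this for \eqref{eq:ram5} and \eqref{eq:ram7}. The crank of Andrews and Garvan \cite{AG} does it for all three.

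Bijective proofs came with the work of Garvan, Kim and Stanton \cite{GKS}. Given a partition $\pi$ and $t\ge1$, let $r_a$ count the cells $(i,j)$ of $\pi$ with $j-i\equiv a\pmod t$, and put
\begin{equation}\label{eq:nvec}
\vec n_t(\pi)=(r_0-r_1,\ r_1-r_2,\ \dots,\ r_{t-1}-r_0).
\end{equation}
This \emph{$n$-vector} encodes the $t$-core of $\pi$, and together with the $t$-quotient it determines $\pi$. For $t=5,7,11$ the cranks of \cite{GKS} are functions of $\vec n_t(\pi)$ mod $t$, and an affine map of the $n$-vector permutes the crank classes cyclically. The same paper has a crank for $p(25n+24)$ mod $25$, and Garvan \cite{G} found one for $p(49n+47)$ mod $49$.

These ideas also apply to refinements. Stanley's statistic $\srank(\pi)$ \cite{St} is the number of odd parts of $\pi$ less the number of odd parts of its conjugate. If $p_i(n)$ counts the partitions of $n$ with $\srank\equiv i\pmod4$, then Andrews \cite{An} proved
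\begin{equation}\label{eq:andrews}
p_0(5n+4)\equiv p_2(5n+4)\equiv0\pmod5
\end{equation}
and asked for a crank. Berkovich and Garvan \cite{BG,BG2} answered him. One of their solutions is the $5$-core crank of \cite{GKS}.

The list of congruences is far longer than this list of cranks. Watson \cite{W} and Atkin \cite{At1} extended \eqref{eq:ram5}--\eqref{eq:ram11} to all powers of $5$, $7$ and $11$. Atkin \cite{At2} found congruences for larger primes, such as
\begin{equation}\label{eq:atkin}
p(17303n+237)\equiv0\pmod{13}.
\end{equation}
By theorems of Ono \cite{On} and Ahlgren \cite{Ah}, for each $M$ prime to $6$ there are infinitely many progressions with
\begin{equation}\label{eq:general}
p(An+\delta)\equiv0\pmod M\quad\text{for all }n\ge0\qquad(0\le\delta<A).
\end{equation}
When $M$ is a power of a prime $\ge5$, Swisher \cite{Sw} showed that infinitely many of them admit a refinement like \eqref{eq:andrews}. Mahlburg \cite{Ma} proved that on suitable progressions the size of each class of the Andrews-Garvan crank is itself divisible by such an $M$. This is a further refinement, but it does not give classes of equal size. We know of no crank in Dyson's sense in the literature for \eqref{eq:atkin}, or for any case of \eqref{eq:general} with $M$ a prime greater than $11$.

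Our aim is to prove that such cranks always exist, and that they can be taken of the kind found in \cite{GKS}. An \emph{affine crank mod $M$} on a set $\mathcal P$ of partitions consists of positive integers $t$ and $N$, a statistic $c:\mathcal P\to\Z/M\Z$, and a permutation $\wh O$ of $\mathcal P$, such that
\begin{enumerate}
\item[(i)] $c(\pi)$ depends only on $\vec n_t(\pi)$ mod $N$;
\item[(ii)] $\vec n_t(\wh O\pi)$ is an affine function of $\vec n_t(\pi)$, whose rational coefficients depend only on $\vec n_t(\pi)$ mod $N$;
\item[(iii)] $\wh O$ preserves the weight $\abs\pi$ and the $t$-quotient, $\wh O^M$ is the identity, and $c(\wh O\pi)=c(\pi)+1$.
\end{enumerate}
The model is the $5$-core crank, where $t=N=M=5$. The main result, Theorem~\ref{thm:main}, is this.
\begin{quote}
\emph{The congruence \eqref{eq:general} holds if and only if the partitions of weight $\equiv\delta\pmod A$ carry an affine crank mod $M$. If the congruence holds for $p_0$ and $p_2$ separately, then $\wh O$ can be chosen to preserve the srank mod $4$.}
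\end{quote}

The point is finiteness. One can always number the partitions of $An+\delta$ and reduce the numbers mod $M$, but this explains nothing. An affine crank is one finite table of residues and matrices that serves for every $n$. Checking the table is a finite task in linear algebra, and it proves the congruence bijectively. We stress that our argument starts from the congruence and shows that a table exists. It gives no bound for $t$ or $N$, and we do not display a table for \eqref{eq:atkin}.

Here is the plan. Section~\ref{sec:cores} restates the problem as one of cutting a union of lattice cosets into $M$ parts that are congruent piece by piece. Sections~\ref{sec:identities} and~\ref{sec:congruences} produce such a dissection when pieces may be counted with signs. Section~\ref{sec:signs} removes the signs. In Section~\ref{sec:cranks} we return to partitions, and we close with some questions.

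\section{$t$-cores and periodic sets}\label{sec:cores}

By a \emph{space} we mean a finite-dimensional $\Q$-vector space $V$ with a positive definite symmetric bilinear form $(x,y)$. We write $\abs x^2=(x,x)$. Isometries are linear, $O(V)$ is the group of isometries of $V$, and $\Q^n$ carries the standard form. By the four-square theorem and quaternion multiplication,
\begin{equation}\label{eq:four}
V^4\cong\Q^{4\dim V}.
\end{equation}
A set $X\subset V$ is \emph{periodic} if it is a finite union of cosets of a lattice of full rank. Let $S(V)$ be the group generated by the indicator functions $1_X$ of periodic sets. With $\e(x)=\exp(2\pi ix)$ and $q=\e(\tau)$, put
\[
\theta_f(\tau)=\sum_{x\in V}f(x)q^{\abs x^2/2},\qquad\theta_X=\theta_{1_X}.
\]

We write $X\sim X'$ if $X$ and $X'$ can be cut into finitely many periodic pieces that are matched by isometries of the ambient spaces. This equivalence relation also makes sense for formal disjoint unions of periodic sets. We call $X$ \emph{$M$-divisible} if it is a disjoint union of $M$ equivalent periodic sets. This property passes to equivalent sets, to finite disjoint unions, and to products with any periodic set.

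We shall often use compactness. Let $\Zh=\prod_p\Z_p$ and $\wh V=V\otimes_\Z\Zh$, and let $\wh X$ be the closure of $X$ in $\wh V$. The map $X\mapsto\wh X$ identifies periodic sets with compact open subsets of $\wh V$. It identifies $S(V)$ with the locally constant functions $\wh V\to\Z$ of compact support.

\begin{lemma}\label{lem:free}
Let $\sigma\in O(V)$ have prime order $\ell$. If $X$ is periodic and $\sigma$-stable, and $\sigma$ has no fixed point in $\wh X$, then $X=\bigsqcup_{i=0}^{\ell-1}\sigma^iX_0$ with $X_0$ periodic.
\end{lemma}

\begin{proof}
Take a $\sigma$-stable lattice $\Gamma$ so small that $X$ is a union of its cosets and $\wh\Gamma$ misses the compact set $(\sigma-1)\wh X$. Then $\sigma$ permutes these cosets freely.
\end{proof}

We need two standard facts; see \cite{GKS} or \cite[\S3]{BG}. First, a partition corresponds bijectively to its $t$-core and its $t$-quotient $(\wh\pi_0,\dots,\wh\pi_{t-1})$. The $\wh\pi_i$ are arbitrary partitions, and $\abs\pi$ is the weight of the core plus $t\sum\abs{\wh\pi_i}$. Second, $\vec n_t(\pi)$ depends only on the core, and it identifies $t$-cores with the vectors $(n_0,\dots,n_{t-1})\in\Z^t$ of sum zero. The weight of the core is $\frac t2\sum n_i^2+\sum in_i$.

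Put $x_i=n_i+(2i+1-t)/2t$. The $t$-cores then become the points of the lattice coset
\[
C_t=\Big\{x\in\Q^t:\ \sum x_i=0,\quad x_i\equiv\frac{2i+1-t}{2t}\pmod1\Big\},
\]
in the space $\{x\in\Q^t:\sum x_i=0\}$ with $\abs x^2=t\sum x_i^2$. The weight of the core is $\abs x^2/2-(t^2-1)/24$. So if $\mathcal P$ is the set of partitions whose $t$-core lies in a periodic set $X\subset C_t$, then
\begin{equation}\label{eq:gf}
\sum_{\pi\in\mathcal P}q^{\abs\pi}=q^{-(t^2-1)/24}\,\theta_X\prod_{m\ge1}(1-q^{tm})^{-t}.
\end{equation}

Let $C_k^{(t)}$ be $C_k$ with its form multiplied by $t$, and let $Y(t,k)=(C_k^{(t)})^t$. The next lemma is the lattice form of the fact that a $tk$-core consists of a $t$-core and a $t$-tuple of $k$-cores.

\begin{lemma}\label{lem:tower}
We have $C_{tk}\sim C_t\times Y(t,k)$, by a map whose first component sends the $tk$-core of a partition to its $t$-core. Consequently
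\begin{equation}\label{eq:tower}
Y(t,kk')\sim Y(t,k)\times Y(tk,k').
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in C_{tk}$ have $n$-vector $(n_i)$. For $0\le a<t$ and $0\le b<k$ put
\[
\nu_a=\sum_bn_{a+tb},\qquad\xi_a=\sum_bx_{a+tb},\qquad y_{a,b}=x_{a+tb}-\xi_a/k.
\]
By \eqref{eq:nvec}, $(\nu_a)$ is the $n$-vector of the $t$-core. We find
\[
\xi_a=\nu_a+\frac{2a+1-t}{2t},\qquad\sum_by_{a,b}=0,\qquad y_{a,b}\equiv\frac{2(b-\nu_a)+1-k}{2k}\pmod1,
\]
and every such $(\xi,y)$ with $\xi\in C_t$ comes from exactly one $x$. Also $tk\sum x_i^2=t\sum\xi_a^2+tk\sum y_{a,b}^2$. Cut $C_{tk}$ according to the $\nu_a$ mod $k$, and shift each vector $(y_{a,b})_b$ cyclically by $\nu_a$ places to bring it into $C_k$.
\end{proof}

\section{Theta identities}\label{sec:identities}

Let $R_V$ be the quotient of $S(V)$ by the span of all $gf-f$ with $g\in O(V)$. Write $[f]$ for the class of $f$, and $[X]=[1_X]$. The tensor product of functions makes
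\[
R=\bigoplus_VR_V
\]
a countable commutative ring, where $V$ runs over isometry classes of spaces. The map $[f]\mapsto\theta_f$ is a ring homomorphism. In this section we show that every homomorphism $R\to\C$ respects all linear identities between theta series on a given space.

On $S(V)\otimes\C$ let $\mathsf T$ be multiplication by $\e(\abs x^2/2)$, and let $\mathsf S$ be the unitary Fourier transform on $\wh V$. These operators commute with $O(V)$ and with tensor products. We have
\[
\theta_{\mathsf Tf}(\tau)=\theta_f(\tau+1),\qquad\theta_{\mathsf Sf}(\tau)=(\tau/i)^{-\dim V/2}\theta_f(-1/\tau),
\]
so both permute the functions whose theta series is zero.

A complex function on $\Q^n$ is \emph{dyadic} if, for some $r$, it is supported on $2^{-r}\Z^n$ and periodic mod $2^r\Z^n$. The following lemma is in substance the genus one case of Mumford's theory of $2$-adic theta functions and Gaussian measures \cite{Mu1}. We give a direct proof.

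\begin{lemma}\label{lem:dyadic}
Let $\mu$ be a linear form on the dyadic functions on $\Q$, such that $\mu^{\otimes n}$ is invariant under $O_n(\Z[1/2])$ for all $n$. Then $\mu^{\otimes n}(f)=0$ for every dyadic $f$ on $\Q^n$ with $\theta_f=0$.
\end{lemma}

\begin{proof}
Call $\mu$ \emph{good} if the conclusion holds. Multiples and pointwise limits of good forms are good. Replacing $\mu$ by $\mu\circ\mathsf S$ or $\mu\circ\mathsf T$ affects neither the hypothesis nor the conclusion.

We view dyadic functions on $\Q$ as functions on $\Q_2$, and $\e$ as a character of $\Q_2/\Z_2=\Z[1/2]/\Z$. For $i,j\in\{0,1\}$ and $z=(a,b)\in\Q_2^2$ define
\begin{gather*}
f_{ij}(x)=1_{i/2+\Z}(x)\,\e(jx/2),\qquad U_zf(x)=\e(bx-ab/2)f(x-a),\\
\Theta_{ij}(z)=\mu(U_zf_{ij}),\qquad\alpha_{ij}=\Theta_{ij}(0).
\end{gather*}
The vector $\Theta=(\Theta_{ij})$ is locally constant in $z$. Since $\mu$ is even, $\Theta_{ij}(-z)=(-1)^{ij}\Theta_{ij}(z)$. With $\langle(a,b),(a',b')\rangle=a'b-ab'$ we have
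\begin{equation}\label{eq:quasi}
\Theta_{ij}(z+\lambda)=\pm\e(-\langle z,\lambda\rangle/2)\,\Theta_{ij}(z)\qquad(\lambda\in\Z_2^2),
\end{equation}
where the sign depends only on $i$, $j$ and $\lambda$ mod $2$. A superscript $\tau$ will refer to the good form $f\mapsto\theta_f(\tau)$. We allow $\tau=i\infty$, which gives $f\mapsto f(0)$. For finite $\tau$ and $z\in\Z[1/2]^2$,
\[
\Theta^\tau_{ij}(z)=\e\big(a(a\tau+b)/2\big)\,\vartheta_{ij}(a\tau+b,\tau),
\]
with Jacobi's functions $\vartheta_{ij}$ as in \cite[Ch.~I]{Mu2}. We make three observations.

(a) The $U_zf_{00}$ span the dyadic functions, so $\Theta_{00}$ determines $\mu$. For $\gamma\in\Gamma(2)$, the theta transformation law says that $\Theta_{00}^\tau(z\gamma)$ is a constant multiple of $\Theta_{00}^{\gamma\tau}(z)$. Taking limits, we see that $\mu$ is good if $\Theta_{00}(z)$ is a constant multiple of $\Theta_{00}^\tau(z\gamma)$ for some $\tau$, possibly $i\infty$, and some $\gamma\in\mathrm{SL}_2(\Z_2)$ with $\gamma\equiv1\pmod2$.

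(b) Each of Riemann's quartic relations \cite[Ch.~I, \S5]{Mu2} is, on comparing Fourier coefficients, an identity between functions on $\Q^4$. It expresses a tensor product of four $f_{ij}$, composed with an orthogonal matrix with entries $\pm\frac12$, as a combination of such products. Apply $U_{z_1}\otimes\dots\otimes U_{z_4}$ and then $\mu^{\otimes4}$. This shows that $\Theta$ satisfies Riemann's relations. Hence it satisfies the addition formulas, which follow from them by specializing the variables. These express each of the sixteen products $\Theta_{ij}(u+v)\Theta_{kl}(u-v)$, multiplied by two of the constants $\alpha_{00},\alpha_{01},\alpha_{10}$, as a fixed form of bidegree $(2,2)$ in $\Theta(u)$ and $\Theta(v)$. In particular
\begin{gather}
2\Theta_{00}(z)^4=\alpha_{00}^3\Theta_{00}(2z)+\alpha_{01}^3\Theta_{01}(2z)+\alpha_{10}^3\Theta_{10}(2z),\label{eq:R1}\\
\alpha_{00}^2\Theta_{00}^2=\alpha_{01}^2\Theta_{01}^2+\alpha_{10}^2\Theta_{10}^2,\qquad
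\alpha_{00}^2\Theta_{11}^2=\alpha_{10}^2\Theta_{01}^2-\alpha_{01}^2\Theta_{10}^2,\label{eq:R2}\\
\alpha_{00}^2\Theta_{00}(u+v)\Theta_{00}(u-v)=\Theta_{00}(u)^2\Theta_{00}(v)^2+\Theta_{11}(u)^2\Theta_{11}(v)^2,\label{eq:R3}\\
\alpha_{00}\alpha_{01}\alpha_{10}\Theta_{11}(2z)=2\Theta_{00}(z)\Theta_{01}(z)\Theta_{10}(z)\Theta_{11}(z).\label{eq:R4}
\end{gather}

(c) Let $c:\Q_2^r\to\C^\times$ be locally constant, with $c(0)=1$ and
\begin{equation}\label{eq:par}
c(u+v)c(u-v)=c(u)^2c(v)^2.
\end{equation}
Then $c(z)=\e(\beta(z,z)/2)$ for a symmetric bilinear form $\beta$ over $\Q_2$. Indeed, \eqref{eq:par} is the parallelogram law. It shows that $c(2z)=c(z)^4$, and that the square of $h(u,v)=c(u+v)/(c(u)c(v))$ is bimultiplicative. So $h(u,v)=h(u/2,v/2)^4$ is a continuous symmetric bicharacter $\e(\beta(u,v))$, and $c(z)=h(z/2,z/2)^2$.

By \eqref{eq:R2}, $\alpha_{00}^4=\alpha_{01}^4+\alpha_{10}^4$. If all three constants vanish, then $\mu=0$ by \eqref{eq:R1}. Two cases remain.

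\emph{None of them vanishes.} Every point of this Fermat quartic with nonzero coordinates is a point $(\vartheta_{00}:\vartheta_{01}:\vartheta_{10})(0,\tau)$. This is because the theta constants map a compact modular curve onto the quartic, and send the cusps to points with a zero coordinate. So after scaling $\mu$ we have $\Theta(0)=\Theta^\tau(0)$ for some finite $\tau$.

If $\Theta(z)=0$, the addition formulas give $\Theta(2^kz)=0$ for all $k\ge0$, which is false for large $k$. Thus $\Theta(z)$ is a projective point on the curve \eqref{eq:R2}. The $\vartheta_{ij}$ identify this curve with $\C/2(\Z\tau+\Z)$ \cite[Ch.~I, \S\S4--5]{Mu2}. By the addition formulas, the resulting map $\Q_2^2\to\C/2(\Z\tau+\Z)$ is a homomorphism. By \eqref{eq:quasi}, it agrees on $\Z_2^2$ with the map given by $\Theta^\tau$. The latter identifies $\Q_2^2/2\Z_2^2$ with the $2$-power torsion. Therefore
\[
\Theta(z)=c(z)\,\Theta^\tau(z\gamma)
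\]
for a matrix $\gamma\equiv1\pmod2$ over $\Z_2$ and a scalar function $c$. The addition formulas show that $c$ satisfies \eqref{eq:par}. For $\lambda\in2\Z_2^2$, \eqref{eq:quasi} gives $c(z+\lambda)=c(z)\,\e((\det\gamma-1)\langle z,\lambda\rangle/2)$. Hence the form in (c) is $\beta=\frac12(\det\gamma-1)\langle\ ,\ \rangle$. As $\beta$ is symmetric, $\det\gamma=1$ and $c=1$. So $\mu$ is good by (a).

\emph{Exactly one vanishes.} Since $\mathsf Tf_{01}=f_{00}$ and $\mathsf Sf_{10}=f_{01}$, we may assume that it is $\alpha_{10}$. By \eqref{eq:R2}, $\Theta_{00}$ and $\Theta_{01}$ have the same zeros, and so do $\Theta_{10}$ and $\Theta_{11}$. By \eqref{eq:R4}, at each $z$ one of these pairs vanishes. Now \eqref{eq:R3} shows that $G=\{z:\Theta_{00}(z)\ne0\}$ is a group, on which $\Theta_{00}/\alpha_{00}$ satisfies \eqref{eq:par}. It contains $\Z_2^2$ and $(0,\frac12)$, but not $(\frac12,0)$.

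By \eqref{eq:R3} with $u=v=z$, we have $2z\in G$ exactly when $\Theta_{00}(z)\ne0$ or $\Theta_{10}(z)\ne0$. The second condition means $z+(\frac12,0)\in G$. So $G$ has index $2$ in $\frac12G$, and it is not a lattice. Thus $G/\Z_2^2$ is infinite and has a single element of order $2$. It follows that $G=\Z_2^2+\Q_2w$ for some $w\equiv(0,1)\pmod2$.

The function $y\mapsto\Theta_{00}(yw)/\alpha_{00}$ has period $2$ by \eqref{eq:quasi}, so it equals $1$ by (c). Choose $\gamma\equiv1\pmod2$ in $\mathrm{SL}_2(\Z_2)$ with $w\gamma=(0,1)$. Then $\Theta_{00}(z)=\alpha_{00}\Theta_{00}^{i\infty}(z\gamma)$, since both sides vanish off $G$, agree on $\Q_2w$, and obey \eqref{eq:quasi}. Again $\mu$ is good by (a).
\end{proof}

To pass from dyadic functions to all functions we quote two theorems. Let $8\mid n$. Then $\mathsf S$ and $\mathsf T$ generate the Weil representation of $\mathrm{SL}_2(\Z)$ on $S(\Q^n)\otimes\C$, and all orbits are finite.
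\begin{enumerate}
\item[(S)] Every invariant function is a linear combination of indicator functions of even unimodular lattices.
\item[(K)] Every even unimodular lattice in $\Q^n$ is isometric to one whose indicator function is dyadic.
\end{enumerate}
Statement (S) comes from Skoruppa's theorem: if a finite quadratic module has a self-dual isotropic subgroup, then the indicator functions of such subgroups span the invariants. See \cite{NRS} and the main theorem of \cite{MS}. We apply it to $N^{-1}L/NL$, with $L$ even unimodular and $N$ sufficiently divisible. Statement (K) is Kneser's theorem \cite{Kn} that such a lattice becomes isometric to $\Z[1/2]^n$ over $\Z[1/2]$.

\begin{proposition}\label{prop:char0}
If $f\in S(V)$ and $\theta_f=0$, then $\rho([f])=0$ for every ring homomorphism $\rho:R\to\C$.
\end{proposition}

\begin{proof}
Extend $\rho$ linearly to complex functions. By \eqref{eq:four} we may replace $f$ by $f^{\otimes8}$ and assume $V=\Q^n$ with $8\mid n$. Let $f_1,\dots,f_m$ be the orbit of $f$ under $\mathrm{SL}_2(\Z)$. For $1\le j\le m$, consider the sum of $f_{i_1}\otimes\dots\otimes f_{i_j}$ over all $j$-tuples of distinct indices. It is invariant, and its theta series is zero. By (S) and (K) it has the same class as a dyadic function. Lemma~\ref{lem:dyadic}, with $\mu$ the restriction of $\rho$, shows that $\rho$ kills it. So all elementary symmetric functions of the numbers $\rho([f_i])$ vanish, and hence so do these numbers.
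\end{proof}

\section{Theta congruences}\label{sec:congruences}

Fix a prime $\ell$. Let $\sigma$ be the cyclic shift on $V^\ell$. The orthogonal complement of the diagonal in $V^\ell$ is
\[
W(V)=\{(v_1,\dots,v_\ell)\in V^\ell:\ v_1+\dots+v_\ell=0\}.
\]
We call a $\sigma$-stable lattice in some $W(V)$ \emph{neutral}. Products of neutral lattices are neutral. The only fixed point of $\sigma$ in $\wh{W(V)}$ is $0$. So Lemma~\ref{lem:free} shows that
\begin{equation}\label{eq:shrink}
B\setminus B'\text{ is $\ell$-divisible whenever $B'\subset B$ are neutral.}
\end{equation}

Let $R'$ be the ring obtained from $R$ by inverting the classes of all neutral lattices. Multiplying all forms by $\ell$ gives an automorphism $F$ of $R$ and of $R'$. We identify $V$, with its form multiplied by $\ell$, with the diagonal of $V^\ell$, and we write $Ff$ for the copy of $f$ on the diagonal. The next lemma adapts the proof that a perfect $\delta$-ring has no $\ell$-torsion \cite[\S2]{BS}.

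\begin{lemma}\label{lem:delta}
Let $f\in S(V)$, and let $B\subset W(V)$ be neutral. Then
\begin{equation}\label{eq:frob}
[f]^\ell\equiv F[f]\cdot[B]\pmod{\ell R}.
\end{equation}
If $\ell[f]=0$, then $F[f]\cdot[B]=0$. In particular, $\ell$ is not a zero divisor in $R'$.
\end{lemma}

\begin{proof}
Put $\mathcal N=1+\sigma+\dots+\sigma^{\ell-1}$. Let $u\in S(V^\ell)$ be $\sigma$-invariant, with values divisible by $\ell$ on the diagonal. Applying Lemma~\ref{lem:free} to the set where $\ell\nmid u$, we can write $u=\mathcal N\psi$. The class $D(u)=[\psi]$ does not depend on $\psi$. Indeed, if $\mathcal N\psi=0$, then $\psi$ vanishes on the diagonal. So its support lies in a disjoint union $\bigsqcup\sigma^iX_0$, and $[\psi]=[1_{X_0}\mathcal N\psi]=0$.

The map $D$ is additive and invariant under the diagonal action of $O(V)$. For every $\sigma$-invariant $u$ we have $D(\ell u)=[u]$. Define
\[
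\delta(f)=D(f^{\otimes\ell}-Ff\otimes1_B).
\]
Then $\ell\delta(f)=[f]^\ell-F[f][B]$, which proves \eqref{eq:frob}. Expanding $(f+f')^{\otimes\ell}$ gives
\begin{equation}\label{eq:deltaadd}
\delta(f+f')=\delta(f)+\delta(f')+\sum_{i=1}^{\ell-1}\frac1\ell\binom\ell i[f]^i[f']^{\ell-i}.
\end{equation}

For $g\in O(V)$ we have $\delta(gf)-\delta(f)=D\big(F(gf)\otimes(1_{gB}-1_B)\big)$. Suppose that $g$ is a reflection. By Lemma~\ref{lem:free}, $1_{B\setminus gB}=\mathcal N\psi$ for some $\psi$. Since $g^2=1$, we get $1_{gB}-1_B=\mathcal N(g\psi-\psi)$, and so $\delta(gf)=\delta(f)$. Reflections generate $O(V)$, so this holds for all $g$. With \eqref{eq:deltaadd} it gives $\delta(f+gf')=\delta(f+f')$. Thus $\delta(f)$ depends only on $[f]$.

If now $\ell[f]=0$, then
\[
0=\delta(\ell f)=\ell^{\ell-1}[f]^\ell-F[f][B]=-F[f][B].
\]
Applying $F^{-1}$, we see that $[f]$ becomes zero in $R'$.
\end{proof}

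We need one more quoted result, the $q$-expansion principle \cite[\S\S9.3, 12.3]{DI}. For $N\ge5$, let $X_\mu(N)$ be the modular curve over $\Z$ that classifies generalized elliptic curves with an embedding of the group scheme $\boldsymbol\mu_N$ in the smooth locus, meeting all components of the geometric fibres. Let $\underline\omega$ be the bundle of invariant differentials.
\begin{enumerate}
\item[(Q)] A modular form of weight $k$ on $\Gamma_1(N)$ with $q$-expansion in $\Z[[q]]$ is a section of $\underline\omega^k$ on $X_\mu(N)$ over $\Z$.
\end{enumerate}

\begin{theorem}\label{thm:signed}
Let $f\in S(V)$, and suppose that $\ell$ divides all coefficients of $\theta_f$. Then $[f][B]\in\ell R$ for some $m$ and some neutral lattice $B\subset W(\Q^m)$.
\end{theorem}

\begin{proof}
It is enough to prove that $[f]$ lies in every prime ideal $\mathfrak p$ of $R'$ containing $\ell$. For then $[f]^{\ell^a}\in\ell R'$ for some $a$. By \eqref{eq:frob} we get $F^a[f]\in\ell R'$, hence $[f]\in\ell R'$, and so $[f][B]\in\ell R$ for some neutral $B$. By \eqref{eq:four}, multiplying by another neutral lattice puts $B$ in some $W(\Q^m)$.

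Dilation by a positive integer is an automorphism of $R'$. So we may assume that $\theta_f$ has only integer exponents. Then
\[
\theta_f^{24}=\ell\phi,
\]
where $\phi\in\Z[[q]]$ is a modular form on $\Gamma_1(N)$ for some perfect square $N\ge5$.

\emph{Step 1: passage to theta series.} Let $\mathfrak q\subset\mathfrak p$ be a minimal prime. Its elements are zero divisors, so $\ell\notin\mathfrak q$ by Lemma~\ref{lem:delta}. Thus $R'/\mathfrak q$ is a countable domain of characteristic zero, and it embeds in $\C$. By Proposition~\ref{prop:char0}, $\mathfrak p$ contains the class of every function whose theta series is zero.

Let $\mathcal M$ be the ring spanned by the $\theta_h$ with $h\in S(\Q^{24k})$, $k\ge0$. It is graded by weight. By what we have just shown, $\theta_h\mapsto[h]$ is a well-defined homomorphism $\mathcal M\to R'/\mathfrak p$. Let $\mathfrak m$ be its kernel. We must show that $\ell\phi\in\mathfrak m$.

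The ring $\mathcal M$ is stable under $\tau\mapsto N\tau$. It contains $E_4^3$, the theta series of the lattice $E_8^3$. It also contains $\Delta=\eta^{24}$, by the pentagonal number theorem and \eqref{eq:four}.

There is an even unimodular neutral lattice $H$ in $W(\Q^{24})\cong\Q^{24(\ell-1)}$. For $\ell=2$ this is clear, as $\sigma=-1$ there. For odd $\ell$, the discriminant form of $E_8^3\otimes A_{\ell-1}$ is a split quadratic space of dimension $24$ over $\mathbb F_\ell$, on which $\sigma$ acts trivially. We take for $H$ the preimage of a maximal isotropic subspace. The classes of $H$ and $\sqrt N H$ are units of $R'$, so $\theta_H(\tau)$ and $\theta_H(N\tau)$ are not in $\mathfrak m$. But $\theta_H$ is a homogeneous polynomial of positive degree in $E_4^3$ and $\Delta$ with integer coefficients. Hence
\begin{equation}\label{eq:units}
\{E_4^3(\tau),\Delta(\tau)\}\not\subset\mathfrak m,\qquad\{E_4^3(N\tau),\Delta(N\tau)\}\not\subset\mathfrak m.
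\end{equation}

\emph{Step 2: integrality of $\phi$.} Consider the elliptic curves
\[
E=\C/2\pi i(\Z\tau+\Z),\qquad E'=\C/2\pi i(\Z N\tau+\Z),
\]
with the differentials $\omega$, $\omega'$ given by $dz$. Their invariants $c_4^3$ and $\Delta$ are the four forms in \eqref{eq:units}. The isogeny $\varphi:E\to E'$, $z\mapsto Nz$, satisfies $\varphi^*\omega'=N\omega$. Its kernel is the image of the standard embedding $\iota:\boldsymbol\mu_N\to E$. All of this is defined over a finitely generated field $K$ of meromorphic functions of $\tau$, which we take to contain $\phi$ and the $N$th roots of unity.

The four forms in \eqref{eq:units} and $\ell\phi$ generate a noetherian subring $\mathcal A$ of $\mathcal M$. So there is a discrete valuation ring $\mathcal O\supset\mathcal A$ of $K$ whose maximal ideal meets $\mathcal A$ in $\mathfrak m\cap\mathcal A$. It suffices to show that $\phi\in\mathcal O$. After completing and making a finite extension, we may assume that $E$ and $E'$ have good or split multiplicative reduction. For a minimal model of such a curve, $c_4$ and $\Delta$ are integral and one of them is a unit. So \eqref{eq:units} shows that $\omega$ and $\omega'$ are N\'eron differentials.

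Suppose that the reduction is good. The dual of $\varphi$ pulls $\omega$ back to $\omega'$, so it is \'etale over $\mathcal O$. Hence $\ker\varphi$ is the Cartier dual of an \'etale group scheme, and $\iota$ extends to an isomorphism $\boldsymbol\mu_N\to\ker\varphi$ over $\mathcal O$.

Suppose that the reduction is multiplicative. In the Tate uniformizations, $\varphi$ is $u\mapsto u^d$ for an integer $d$, and $du/u$ is a N\'eron differential. So $N/d$ is a unit in $\mathcal O$. The $\ell$-primary part of $\ker\varphi$ therefore consists of roots of unity in the torus, and this part of $\iota$ extends to an embedding over $\mathcal O$. The part prime to $\ell$ embeds in the N\'eron model in any case. Contracting the components of the special fibre that the image misses, we obtain a generalized elliptic curve \cite[IV.1]{DR}.

In both cases $(E,\iota)$ is an $\mathcal O$-point of $X_\mu(N)$ at which $\omega$ generates $\underline\omega$. By (Q), $\phi=\phi(E,\iota,\omega)\in\mathcal O$.
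\end{proof}

\section{Removing the signs}\label{sec:signs}

A relation $[X]\in\ell R$ involves auxiliary sets that are added and then subtracted. We shall find room for them inside $X\times B$, where $B$ is neutral. Almost all of $X\times B$ is already arranged in orbits of $\sigma$, and some of these orbits can be broken up and used again. The idea of keeping such a reserve is familiar from the absorbing method in combinatorics \cite{RRS}.

\begin{proposition}\label{prop:positive}
Let $X_0\subset V_0$ be periodic, with $[X_0]\in\ell R$. Let $Y=y+\Lambda_1$ be a lattice coset in a space $V_1$, where $y$ has order $k\ge2$ mod $\Lambda_1$. Suppose that $(1+k\Z)X_0\subset X_0$. Put
\[
X=X_0\times Y,\qquad V=V_0\oplus V_1,\qquad d=\dim V.
\]
If $m\ge d^2+4d+3$, then $X\times B$ is $\ell$-divisible for every neutral lattice $B\subset W(\Q^m)$.
\end{proposition}

It will matter that the bound on $m$ does not depend on $B$. We first fix some notation. Note that $(1+k\Z)X\subset X$. Multiplying a relation for $X_0$ by $1_Y$, we get periodic sets $U_j$ and isometries $g_j\in O(V)$ with
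\begin{equation}\label{eq:flow}
1_X\equiv\sum_{j=1}^K(1_{g_jU_j}-1_{U_j})\pmod\ell,
\end{equation}
where all the sets lie in $V_0\times Y$. They lie in a lattice $L=L_0\oplus(\Z y+\Lambda_1)$. The homomorphism $\chi:L\to\Z/k\Z$ that sends $y$ to $1$ and kills $L_0\oplus\Lambda_1$ equals $1$ on all of them. After dilating all sets by an integer, we may assume that $(L,L)\subset\Z$.

Let $W=W(\Q^m)$ and $W_0=\{(v,-v,0,\dots,0)\}\subset W$. In $B\cap W_0$ choose $m$ orthogonal vectors with the same squared length $s\in\Z$. Let $W_1$ be the span of the first $4d$ of them. Call the next $w=d^2+3$ of them $u_1,\dots,u_w$.

There is an integer $\kappa\ge1$ such that, for every positive definite integer matrix $G$ of size at most $d$, the matrix $\kappa^2G$ is a Gram matrix of vectors in $\Z^{4d}$. Indeed, by \eqref{eq:four}, $G$ is a Gram matrix of vectors in $\Q^{4d}$. These lie in a lattice that is maximal subject to $\abs x^2\in\Z$, and such lattices form finitely many isometry classes \cite[\S\S102--103]{OM}.

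Put $N=ks\kappa^2$. Choose a finite set $\Xi\subset X$ that represents all values of $\abs x^2$ mod $N$ on $X$, and let
\[
\Omega=\{x\in L:\ \chi(x)=1,\ \ \abs x^2\equiv\abs{x_0}^2\!\!\pmod N\text{ for some }x_0\in\Xi\}.
\]
The condition on $\abs x^2$ is invariant under isometries. Imposing it on the sets in \eqref{eq:flow}, we may assume that they all lie in $\Omega$.

The reserve has no room for short vectors or for their multiples by units. So we must keep track of the $O(V)$-invariant sets
\[
\mathcal S_C=\{\lambda v:\ \lambda\in\Zh^\times,\ v\in V,\ 0<\abs v\le C\}\subset\wh V.
\]

\begin{lemma}\label{lem:move}
There is a constant $C_0$ with the following property. Let $U'_1,\dots,U'_J\subset\Omega$ be any periodic sets such that $\wh{U'_j}$ misses $\mathcal S_{C_0+j}$. Then, for some neutral $B'\subset B$, the set $X\times(B\setminus B')$ has a $\sigma$-stable periodic subset equivalent to $\ell$ copies of $\bigsqcup_jU'_j\times B'$.
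\end{lemma}

\begin{proof}
We move each point of $\wh{U'_j}$ into $\wh X\times(\wh B\setminus\{0\})$, and we use tags to keep the images apart. A \emph{tag} is a vector
\[
b=\kappa(u_1+a_2u_2+\dots+a_wu_w),\qquad a_i\in\Z.
\]
No two tags are proportional. A \emph{label} is a tuple $(j,x_0,c_1,\dots,c_r,v_1,\dots,v_r)$ with
\[
1\le r\le d,\quad x_0\in\Xi,\quad0\le c_i<N,\quad v_i\in L,\quad\abs{v_i}\le\abs{v_r},\quad1\le j\le\abs{v_r}.
\]
For large $\rho$ there are $O(\rho^{d^2+1})$ labels with $\abs{v_r}\le\rho$, and $\gg\rho^{d^2+2}$ tags with $\abs b\le\rho$. Listing both in increasing order, we assign distinct tags to the labels so that $\abs b=o(\abs{v_r})$.

We also fix an open set $\mathcal D\subset\Zh\setminus\{0\}$ containing exactly one of $\pm\lambda$ for each $\lambda\ne0$. For example, take the least $n$ with $2\lambda\not\equiv0\pmod n$, and put $\lambda$ in $\mathcal D$ if its residue mod $n$ lies in $(0,n/2)$.

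Let $x\in\wh{U'_j}$ and $C=C_0+j$. We claim that, for some multiple $D$ of $N$, the lattice
\[
\Lambda_D=L\cap(\Zh x+D\wh L)
\]
has no nonzero vector of length at most $C$. Otherwise one such vector $v$ lies in every $\Lambda_D$, and so $v=\alpha x$ with $\alpha\in\Zh$. Write $v=nv_0$ with $v_0$ primitive in $L$ and $n\ge1$. Looking at each prime, we see that $x=\lambda v_0$, where $\lambda$ divides $n$ in $\Zh$. So $\lambda$ is a unit times a divisor of $n$, and $x\in\mathcal S_C$. This is a contradiction.

Let $P$ be the smallest subspace of $V$ with $x\in\wh P$. It is nonzero, since $\chi(x)=1$. Let $v_1,\dots,v_r$ be a Minkowski-reduced basis of $\Lambda_D\cap P$. Then $C<\abs{v_1}\le\dots\le\abs{v_r}$, and
\begin{equation}\label{eq:reduced}
\Big|\sum y_iv_i\Big|^2\ge\varepsilon\sum y_i^2\abs{v_i}^2\qquad(y_i\in\mathbb R),
\end{equation}
where $\varepsilon>0$ depends only on $d$. We have $x=\sum\lambda_iv_i$ with $\lambda_i\in\Zh$, and $\lambda_r\ne0$ by the choice of $P$. Changing the sign of $v_r$ if necessary, we have $\lambda_r\in\mathcal D$.

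Choose integers $0\le c_i<N$ with $v_i\equiv c_ix\pmod{N\wh L}$. Choose $x_0\in\Xi$ with $(x_0,x_0)\equiv(x,x)\pmod N$. Since $\chi(v_i)=c_i$ and $\chi(x)=1$,
\begin{equation}\label{eq:one}
\sum\lambda_ic_i\equiv1\pmod k.
\end{equation}
We now have a label. Let $b$ be its tag, and put $b_r=b$ and $b_i=0$ for $i<r$. The matrix
\[
G_{ii'}=(v_i,v_{i'})-c_ic_{i'}\abs{x_0}^2-(b_i,b_{i'})
\]
is divisible by $s\kappa^2$. We take $C_0$ so large that always $dN^2\abs{x_0}^2\le\varepsilon C_0^2/3$, and that $\abs b^2\le\varepsilon\abs{v_r}^2/3$ whenever $\abs{v_r}>C_0$. Then $G$ is positive definite by \eqref{eq:reduced}. Hence it is the Gram matrix of some $w_1,\dots,w_r\in B\cap W_1$.

The map $v_i\mapsto c_ix_0+w_i+b_i$ preserves inner products. By Witt's theorem it extends to an isometry of $V\oplus W_1\oplus\Q b$, and then to an isometry $g$ of $V\oplus W$. We choose $g$ once for each label that occurs. By \eqref{eq:one},
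\begin{equation}\label{eq:lands}
gx\in\wh X\times\big(\wh B\cap(\wh W_1+\mathcal Db)\big).
\end{equation}
Since $gV\subset V\oplus W_1\oplus\Q b$, the same holds for all points of $\wh V$ near $x$.

By compactness we can cut each $\wh{U'_j}$ into finitely many compact open pieces, each with a label for which \eqref{eq:lands} holds throughout the piece. We merge pieces with the same label. The sets $\sigma^ig(Q\times\{0\})$, where $Q$ is a piece, $g$ is its isometry and $0\le i<\ell$, are then pairwise disjoint. For equal $i$ this is because the tags are not proportional. For distinct $i$ and odd $\ell$, it is because the spaces $\sigma^iW_0$ meet only in $0$. For $\ell=2$, it follows from the choice of the tags and from $\mathcal D\cap-\mathcal D=\emptyset$.

These compact sets lie in the open set $\wh X\times(\wh B\setminus\{0\})$. So for a small neutral $B'$, the sets $\sigma^ig(Q\times\wh{B'})$ are still disjoint and lie in $\wh X\times(\wh B\setminus\wh{B'})$. Their union is the required set.
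\end{proof}

Next we clear the short vectors out of \eqref{eq:flow}.

\begin{lemma}\label{lem:excise}
There is an $\ell$-divisible periodic set $T\subset X$ such that
\begin{equation}\label{eq:flow2}
1_{X\setminus T}\equiv\sum_{j=1}^J(1_{g'_jU'_j}-1_{U'_j})\pmod\ell,
\end{equation}
where $g'_j\in O(V)$ and the $U'_j$ satisfy the hypothesis of Lemma~\ref{lem:move}.
\end{lemma}

\begin{proof}
In this proof we identify periodic sets with their closures. Put $C=C_0+K$, and let
\[
\Sigma=\{v\in L:0<\abs v\le C\},\qquad\mathcal U=\{\lambda\in\Zh^\times:\lambda\equiv1\!\!\pmod4\}.
\]
The map $(\lambda,v)\mapsto\lambda v$ is a homeomorphism from $\mathcal U\times\Sigma$ onto $\mathcal S_C\cap\wh L$, and similarly for any other value of $C$. Cut $\mathcal U$ into finitely many compact open sets $E$, so that each $Ev$ is contained in or disjoint from each of $X,U_1,\dots,U_K$.

For $v\in\Sigma$ choose $v^*\in\Sigma$, of the same length and depending only on this length, and choose $s_v\in O(V)$ with $s_vv^*=v$. For a lattice $\Gamma\subset V$ define the \emph{tubes}
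\[
T(E,v)=Ev+s_v\wh\Gamma=s_v(Ev^*+\wh\Gamma).
\]
Tubes with the same $E$ and the same $\abs v$ are equivalent. For small $\Gamma$ the tubes are pairwise disjoint, and each is contained in or disjoint from each of $X,U_1,\dots,U_K$. For $j\le K$, let $U'_j$ be $U_j$ with its tubes removed, and let $g'_j=g_j$. These sets miss $\mathcal S_C$.

Let $Ev\subset U_j$ and $v'=g_jv$. Then $v'\in\Sigma$, and $g_jT(E,v)=hT(E,v')$, where $h=g_js_vs_{v'}^{-1}$ fixes $v'$. Write $h=h_n\cdots h_1$ as a product of reflections fixing $v'$, and put $T_i=h_i\cdots h_1T(E,v')$. As $h_i$ exchanges $T_{i-1}$ and $T_i$,
\[
1_{g_jT(E,v)}-1_{T(E,v')}=\sum_{i=1}^n\big(1_{h_i(T_{i-1}\setminus T_i)}-1_{T_{i-1}\setminus T_i}\big).
\]
List all the sets $T_{i-1}\setminus T_i$ that arise as $U'_{K+1},\dots,U'_J$, with the $h_i$ as their isometries. The number $J$ does not depend on $\Gamma$. The $T_i$ contain $Ev'$ and shrink to it with $\Gamma$. Moreover $Ev'$ lies in $\Omega$ and is open in $\mathcal S_{C_0+J}\cap\wh L$. So for small $\Gamma$ the new sets lie in $\Omega$ and miss $\mathcal S_{C_0+J}$.

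Now \eqref{eq:flow} becomes
\[
1_X\equiv\sum_{j=1}^J(1_{g'_jU'_j}-1_{U'_j})+\sum_{j=1}^K\ \sum_{Ev\subset U_j}\big(1_{T(E,g_jv)}-1_{T(E,v)}\big)\pmod\ell.
\]
The first sum vanishes on $\mathcal S_C$. Evaluating there, we see that the double sum is congruent to $1_T$, where $T$ is the union of the tubes contained in $X$. This gives \eqref{eq:flow2}. In the double sum, the coefficients of the tubes with given $E$ and $\abs v$ add up to zero. So the number of such tubes in $T$ is a multiple of $\ell$, and $T$ is $\ell$-divisible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Take $T$ and the $U'_j$ from Lemma~\ref{lem:excise}. Let $Z\subset X\times(B\setminus B')$ be the set given by Lemma~\ref{lem:move}. By \eqref{eq:flow2}, the nonnegative function
\[
1_{X\setminus T}+\sum_j1_{U'_j}+(\ell-1)\sum_j1_{g'_jU'_j}
\]
is divisible by $\ell$. So $X\setminus T$, together with $\ell$ copies of $\bigsqcup U'_j$, is equivalent to $\ell$ copies of one formal union of periodic sets. It follows that $((X\setminus T)\times B')\sqcup Z$ is $\ell$-divisible. So is $T\times B'$. What remains of $X\times B$ is a $\sigma$-stable periodic subset of $X\times(B\setminus B')$, and Lemma~\ref{lem:free} applies to it.
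\end{proof}

\section{Cranks for partition congruences and their refinements}\label{sec:cranks}

It remains to supply the coset $Y$ and the neutral lattices. We obtain both by passing from $t$-cores to $tk$-cores.

\begin{theorem}\label{thm:lattice}
Let $X$ be a periodic set in any space, and let $t\ge1$. If $M$ divides all coefficients of $\theta_X$, then $X\times Y(t,k)$ is $M$-divisible for some $k$.
\end{theorem}

\begin{proof}
First let $M=\ell$ be prime. By Theorem~\ref{thm:signed} and \eqref{eq:shrink}, there is an $m_1$ such that $[X\times B_1]\in\ell R$ for every neutral $B_1\subset W(\Q^{m_1})$. Choose $k_0\ge2$ with $(1+k_0\Z)X\subset X$, and put $Y=C_{k_0}^{(t)}$. Consecutive coordinates of a point of $Y$ differ by $1/k_0$ mod $1$, so the order of this coset is a multiple of $k_0$.

Proposition~\ref{prop:positive} therefore applies to $X_0=X\times B_1$ and $Y$, with an $m$ that does not depend on $B_1$. We choose $m$ so that $4$ divides $m'=m_1+m$. Every neutral lattice in $W(\Q^{m'})$ contains a product of neutral lattices in $W(\Q^{m_1})$ and $W(\Q^m)$. Using \eqref{eq:shrink}, we conclude that
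\begin{equation}\label{eq:allB}
X\times Y\times B\text{ is $\ell$-divisible for every neutral }B\subset W(\Q^{m'}).
\end{equation}

Choose $u$ with $t'=tk_0u\ge\ell m'$, and let $Z=(C_2^{(t')})^{m'}$. This is a coset of a lattice $\Gamma$ in a space $V'$, and $V'\cong\Q^{m'}$ by \eqref{eq:four}. The set $Z^\ell$ contains the product of its diagonal with the neutral lattice $\Gamma^\ell\cap W(V')$. The rest of $Z^\ell$ is $\ell$-divisible by Lemma~\ref{lem:free}. So $X\times Y\times Z^\ell$ is $\ell$-divisible by \eqref{eq:allB}. By \eqref{eq:tower},
\[
Y(t,2k_0u)\sim Y(t,k_0)\times Y(tk_0,u)\times Y(t',2).
\]
Here $Y$ is a factor of $Y(t,k_0)$, and $Z^\ell$ is a factor of $Y(t',2)$. So we may take $k=2k_0u$.

For general $M>1$ we use induction. Let $\ell$ be a prime factor of $M$, and cut $X\times Y(t,k)$ into $\ell$ parts equivalent to one set $X_1$. Then $\theta_{X_1}=\theta_X\theta_{Y(t,k)}/\ell$ is divisible by $M/\ell$. Hence $X_1\times Y(tk,k')$ is $(M/\ell)$-divisible for some $k'$. By \eqref{eq:tower}, $X\times Y(t,kk')$ is $M$-divisible.
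\end{proof}

Call a partition statistic \emph{periodic} if it depends only on $\vec n_t(\pi)$ mod $N$, for some $t$ and $N$. By \eqref{eq:nvec}, we may replace $t$ by any of its multiples. Call a set of partitions periodic if its indicator function is periodic.

\begin{theorem}\label{thm:periodic}
Let $\mathcal P$ be a periodic set of partitions, let $s$ be a periodic statistic, and let $M\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $n$ and $j$, the number of $\pi\in\mathcal P$ with $\abs\pi=n$ and $s(\pi)=j$ is divisible by $M$.
\item[(b)] There is an affine crank mod $M$ on $\mathcal P$ whose permutation $\wh O$ preserves $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
All orbits of $\wh O$ have $M$ elements, so (b) implies (a).

Assume (a). For a suitable $t$, each of the finitely many sets $\mathcal P_j=\{\pi\in\mathcal P:s(\pi)=j\}$ consists of the partitions whose $t$-core lies in a periodic set $X_j\subset C_t$. By \eqref{eq:gf}, $M$ divides $\theta_{X_j}$. By Theorem~\ref{thm:lattice} and \eqref{eq:tower}, there is one $k$ for which all the sets $X_j\times Y(t,k)$ are $M$-divisible. By Lemma~\ref{lem:tower}, the set of $tk$-cores of members of $\mathcal P_j$ is then $M$-divisible.

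Taking the union over $j$, we cut the set of $tk$-cores of members of $\mathcal P$ into periodic sets $X^{(i)}$, $i\in\Z/M\Z$. We also have piecewise isometric bijections $\psi_i:X^{(0)}\to X^{(i)}$ that respect $j$. If the $tk$-core of $\pi$ lies in $X^{(i)}$, put $c(\pi)=i$. Define $\wh O\pi$ by applying $\psi_{i+1}\psi_i^{-1}$ to the core and keeping the $tk$-quotient. Isometries preserve the weight of a core, so (iii) holds with $tk$ in place of $t$. There are finitely many pieces, so they are unions of residue classes of $n$-vectors to a common modulus. An isometry is an affine map of the $n$-vector. This gives (i) and (ii).
\end{proof}

The weight mod $A$ is a periodic statistic. Indeed, the weight formulas of Section~\ref{sec:cores} give $\abs\pi\equiv\sum in_i\pmod t$ for every $t$, because $\sum n_i^2$ is even. The srank mod $4$ is periodic as well. To see this, note that the cell $(i,j)$ contributes $(-1)^{j-1}-(-1)^{i-1}$ to the srank. So with $t=2$,
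\[
\srank(\pi)\equiv2r_1=\abs\pi-n_0\pmod4.
\]
We may therefore apply Theorem~\ref{thm:periodic} to the partitions of weight $\equiv\delta\pmod A$, with $s$ constant or equal to the srank mod $4$. This proves our main result.

\begin{theorem}\label{thm:main}
Let $0\le\delta<A$ and $M\ge1$. Then $p(An+\delta)\equiv0\pmod M$ for all $n\ge0$ if and only if the partitions of weight $\equiv\delta\pmod A$ carry an affine crank mod $M$. For every $n$, this crank splits the partitions of $An+\delta$ into $M$ classes of equal size.

If $p_0(An+\delta)\equiv p_2(An+\delta)\equiv0\pmod M$ for all $n\ge0$, then $\wh O$ can be chosen to preserve the srank mod $4$. The crank then splits each of the two srank classes into $M$ classes of equal size.
\end{theorem}

By \cite{On,Ah}, the first part applies to infinitely many progressions for every $M$ prime to $6$. By \cite{Sw}, the second applies to infinitely many progressions for every power of every prime $\ge5$. So the statistic that Andrews requested for \eqref{eq:andrews} exists for all of Swisher's congruences too.

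\section{Concluding remarks}

The tables produced by Theorem~\ref{thm:main} can in principle be computed. There are countably many candidates. For each of them it is a finite matter to check that the maps are isometries and that they match up the given lattice cosets. If \eqref{eq:general} is true, a search through the candidates must therefore end.

Theorem~\ref{thm:lattice} is not restricted to subsets of $C_t$. Taking $X\subset C_t^r$, we obtain in the same way affine cranks for all Ramanujan-type congruences for $r$-tuples of partitions.

Berkovich and Garvan \cite{BG} asked for an analogue of the srank that refines \eqref{eq:ram7} and \eqref{eq:ram11}. Theorem~\ref{thm:periodic} shows that any periodic statistic with this property comes with its own crank and bijective proof. It does not single out a preferred statistic.

Finally, our construction makes $t$ very large, whereas $t=A$ is enough for \eqref{eq:ram5}--\eqref{eq:ram11}.

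\medskip
\noindent\textbf{Problem}. Can one always take $t=A$ in the first part of Theorem~\ref{thm:main}? What is the smallest affine crank for \eqref{eq:atkin}?

\begin{thebibliography}{99}

\bibitem{Ah} S. Ahlgren, \emph{Distribution of the partition function modulo composite integers $M$}, Math. Ann. \textbf{318} (2000), 795--803.

\bibitem{An} G. E. Andrews, \emph{On a partition function of Richard Stanley}, Electron. J. Combin. \textbf{11}(2) (2004), R1.

\bibitem{AG} G. E. Andrews and F. G. Garvan, \emph{Dyson's crank of a partition}, Bull. Amer. Math. Soc. \textbf{18} (1988), 167--171.

\bibitem{At1} A. O. L. Atkin, \emph{Proof of a conjecture of Ramanujan}, Glasgow Math. J. \textbf{8} (1967), 14--32.

\bibitem{At2} A. O. L. Atkin, \emph{Multiplicative congruence properties and density problems for $p(n)$}, Proc. London Math. Soc. (3) \textbf{18} (1968), 563--576.

\bibitem{ASD} A. O. L. Atkin and P. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 84--106.

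\bibitem{BG} A. Berkovich and F. G. Garvan, \emph{On the Andrews-Stanley refinement of Ramanujan's partition congruence modulo $5$}, arXiv:math/0401012.

\bibitem{BG2} A. Berkovich and F. G. Garvan, \emph{On the Andrews-Stanley refinement of Ramanujan's partition congruence modulo $5$ and generalizations}, Trans. Amer. Math. Soc. \textbf{358} (2006), 703--726.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. (2) \textbf{196} (2022), 1135--1275.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, Amer. Math. Soc., 1995, 39--133.

\bibitem{Dy} F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.

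\bibitem{G} F. G. Garvan, \emph{More cranks and $t$-cores}, Bull. Austral. Math. Soc. \textbf{63} (2001), 379--391.

\bibitem{GKS} F. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{Ma} K. Mahlburg, \emph{Partition congruences and the Andrews-Garvan-Dyson crank}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 15373--15376.

\bibitem{MS} M. K.-H. M\"uller and N. R. Scheithauer, \emph{The invariants of the Weil representation of $\mathrm{SL}_2(\Z)$}, arXiv:2208.01921.

\bibitem{Mu1} D. Mumford, \emph{On the equations defining abelian varieties II, III}, Invent. Math. \textbf{3} (1967), 75--135, 215--244.

\bibitem{Mu2} D. Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem{NRS} G. Nebe, E. M. Rains and N. J. A. Sloane, \emph{Self-Dual Codes and Invariant Theory}, Springer, 2006.

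\bibitem{OM} O. T. O'Meara, \emph{Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{On} K. Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. (2) \textbf{151} (2000), 293--307.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{St} R. P. Stanley, \emph{Some remarks on sign-balanced and maj-balanced posets}, Adv. in Appl. Math. \textbf{34} (2005), 880--902.

\bibitem{Sw} H. Swisher, \emph{The Andrews-Stanley partition function and $p(n)$}, preprint.

\bibitem{W} G. N. Watson, \emph{Ramanujans Vermutung \"uber Zerf\"allungsanzahlen}, J. Reine Angew. Math. \textbf{179} (1938), 97--128.

\end{thebibliography}

\end{document}
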